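# Almost Optimal Subset Distance Oracles, and Edit Distance Oracles in Subquadratic Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We study exact distance oracles that are smaller than the graph they describe. Given an unweighted undirected planar graph with $N$ vertices, $k$ of which are terminals, we construct an oracle for the distances between terminals with $\sqrt{Nk}\cdot N^{o(1)}$ space and $\log^{3+o(1)}N$ query time. Alternatively, it has $\tilde O(\sqrt{Nk})$ space and $N^{o(1)}$ query time. For $k\ge N^{1/3}$, the latter space is within a polylogarithmic factor of the information-theoretic minimum. The best previous oracle of this size has query time $\tilde O(\min\{N^{3/4},\sqrt{Nk}\})$ [Abboud, Gawrychowski, Mozes and Weimann, SODA 2018], and our result resolves the main open question of that work up to subpolynomial factors.

The same technique applies to string alignment. For every $0<\delta\le 2$, two strings of length $n$ can be stored in $n^{2-\delta/2+o(1)}$ space so that the edit distance or LCS length of any two substrings is computed in $O(n^\delta)$ time. The earlier subquadratic-space oracle [Charalampopoulos, Gawrychowski, Mozes and Weimann, ICALP 2021] has query time $\tilde O(n)$ at best.

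## 1 Introduction

Exact distances in a planar graph with $N$ vertices can be reported in polylogarithmic time from a structure of size $N^{1+o(1)}$ [3], which can now be built in $N^{1+o(1)}$ time [10]. These bounds are optimal up to subpolynomial factors as long as the input itself has size about $N$. Often it does not. The alignment graph of two strings of length $n$ has about $n^2$ vertices, yet $2n$ letters describe it. Similarly, the distances among a few vertices of an unweighted planar graph carry far less information than the graph does. In both settings, the known compact representations are slow to query.

**Subset distance oracles.** Let $G$ be an unweighted undirected planar graph with $N$ vertices and $k$ designated *terminals*. Encoding the distances between the terminals requires $\Omega(\min\{k^2,\sqrt{Nk}\})$ bits [6, 1]. Abboud, Gawrychowski, Mozes and Weimann [1] matched this bound up to logarithmic factors, and turned their encoding into an oracle with query time $\tilde O(\min\{N^{3/4},\sqrt{Nk}\})$. As their main open question, they asked whether the query time can be reduced, perhaps to $\tilde O(1)$. To our knowledge, the only options with fast queries have been a table of size $k^2$ and an oracle for the whole graph. Our main result is:

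**Theorem 1.** *Let $G$ be an unweighted undirected planar graph with $N$ vertices and $k$ terminals. For every integer $1\le t\le\log N$, one can construct in polynomial time an oracle of size $\tilde O(N^{3/t}\sqrt{Nk})$ that returns the distance between any two terminals in $O(2^t\log^3N)$ time. In particular, either of the following tradeoffs is achievable:*

- *$\tilde O(\sqrt{Nk})$ space and $N^{o(1)}$ query time,*
- *$\sqrt{Nk}\cdot N^{o(1)}$ space and $\log^{3+o(1)}N$ query time.*

For the first tradeoff, take $t=\lceil\log N/\log\log N\rceil$. For the second, take $t$ unbounded but $o(\log\log N)$. For example, $\sqrt N$ terminals can be served in polylogarithmic time from $N^{3/4+o(1)}$ space, whereas both options above need about $N$ space.

**Alignment oracles.** An alignment oracle for strings $S$ and $T$, of lengths $m$ and $n$, reports the edit distance or LCS length of any substring of $S$ and any substring of $T$. Let $N=mn$. Improving on Sakai [12], Charalampopoulos, Gawrychowski, Mozes and Weimann [4] gave an oracle with $N^{1+o(1)}$ space and polylogarithmic query time. They also initiated the study of oracles with $o(N)$ space, obtaining $\tilde O(N/\sqrt r+m+n)$ space and $\tilde O(\sqrt N+r)$ query time. We eliminate the term $\sqrt N$.

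**Theorem 2.** *For two strings of lengths $m$ and $n$, with $N=mn$, every $r\in[1,N]$, and every integer $1\le t\le\log N$, one can construct in polynomial time an alignment oracle of size $\tilde O(N^{3/t}(N/\sqrt r+m+n))$ with query time $O(2^t\,r\log^2N)$.*

For $m=n$, the Strong Set Disjointness Conjecture implies that query time $\tau$ requires space $\tilde\Omega(N/\tau^2)$; see [4]. Under that conjecture, truly subquadratic space thus requires polynomial query time. Theorem 2 shows that *every* polynomial query time is enough.

**Patterns and Voronoi diagrams.** The distance across a separator is $\min_j f(j)+g(j)$, where $f$ and $g$ list the distances from the two query vertices to the separator. Planar oracles find the best $j$ by point location in a Voronoi diagram weighted by $f$. These diagrams, and the shortest path trees used to search them, take $\Omega(N)$ space in total. We avoid this cost in two steps.

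First, we give a point location mechanism that does not store the graph (Section 3). Its size is governed by the number of distinct *patterns*, that is, restrictions of the distance vectors to intervals of the separator, taken up to an additive constant. Second, we prove that $k$ terminals have only $\tilde O(\sqrt{Nk})$ patterns on a suitably chosen separator (Section 4).

Several ingredients come from earlier work. Patterns were introduced by Li and Parter [8]. Mozes, Wallheimer and Weimann [11] showed that adjacent vertices have nearly equal patterns, and used this for compression. Our three-way test adapts the point location step of Gawrychowski, Mozes, Weimann and Wulff-Nilsen [7]. Recursing on two candidates per level follows [3, 4]. The idea of balancing long paths against small cuts comes from [1], although our decomposition is a variant of that of Lipton and Tarjan [9], used in the manner of Thorup [13].

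**Other related works.** An emulator of size $\tilde O(\min\{k^2,\sqrt{Nk}\})$ for the terminal distances was given in [2]; a query requires a shortest path computation in it. Distances from terminals to the vertices of a single face can be stored compactly with fast queries [11, 5].

Three questions remain open. Our preprocessing is polynomial but not almost linear. We do not achieve $\tilde O(\sqrt{Nk})$ space and $\tilde O(1)$ query time simultaneously. Finally, the exponent of $r$ in Theorem 2 does not match the conditional lower bound.

## 2 Preliminaries

Space is measured in words of $\Theta(\log N)$ bits. All graphs are undirected, and $d_H$ denotes distance in $H$. A *geodesic* is a shortest path between its endpoints.

**Sites on a face.** Let $H$ be a connected plane graph with positive edge lengths. Let $s_1,\dots,s_D$ be vertices, called *sites*, that appear in this order on one face. The *distance vector* of a vertex $v$ is $f_v(j)=d_H(v,s_j)$. A *cyclic interval* is a set of indices that is contiguous modulo $D$; it may be empty or contain all indices.

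We repeatedly use the following consequence of planarity: *if two disjoint connected vertex sets together contain all the sites, then the sites in each form a cyclic interval.* Otherwise, two disjoint paths would join alternating pairs of vertices of the face.

**Lemma 3.** *For all vertices $v,v'$ and every real $\theta$, the sets $\{j:f_v(j)-f_{v'}(j)\le\theta\}$ and $\{j:f_v(j)-f_{v'}(j)<\theta\}$ are cyclic intervals.*

*Proof.* Let $X=\{z:d_H(v,z)-d_H(v',z)\le\theta\}$. If $z\in X$, then a shortest $z$-to-$v$ path lies in $X$. If $z\notin X$, then a shortest $z$-to-$v'$ path avoids $X$. So $X$ and its complement are both connected. The strict case is identical. ∎

**Patterns.** A *window* is an interval $W\subseteq\{1,\dots,D\}$. The *pattern* of a vector $f$ on $W$ is its restriction to $W$, minus the constant $f(\min W)$. Patterns on different windows count as different. The pattern of a vertex is the pattern of its distance vector.

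**Lemma 4** (cf. [11]). *Suppose that all edges have unit length.*

1. *If $v$ and $v'$ are adjacent, then $f_v(j)-f_{v'}(j)$ changes value at most four times as $j$ increases.*
2. *Fix a partition into windows, a connected vertex set $X$, and $x\in X$. The vertices of $X$ have at most $4|X|$ patterns besides those of $x$.*

*Proof.* The difference lies in $\{-1,0,1\}$, so (1) follows from Lemma 3 with $\theta=-1$ and $\theta=0$. For (2), root a spanning tree of $X$ at $x$. Every vertex has the pattern of its parent on all but four windows. ∎

**Recursive decomposition.** Let $H$ be a connected simple unweighted plane graph with $n$ vertices, and fix a BFS tree. A path is *vertical* if it joins a vertex to one of its ancestors in this tree. Vertical paths are geodesics of $H$.

For a vertex set $R$, let $R_{\ge i}$ consist of its vertices of BFS depth at least $i$. A *cut* of $R$ is the set of edges between $C$ and $R\setminus C$, where $C$ is a connected component of $H[R_{\ge i}]$ for some $i$. Every edge of the cut joins depth $i-1$ to depth $i$.

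**Lemma 5.** *For every integer $w\ge1$ there is a tree of depth $O(\log n)$ whose nodes are connected vertex sets, called regions, and whose root is $V(H)$. Each region $R$ has a separator consisting of*

- *at most two disjoint vertical paths in $R$, with $O(|R|/w+1)$ vertices, and*
- *at most three cuts of $R$, each with at most $w$ edges.*

*The children of $R$ are the components of $H[R]$ after deleting the vertices of these paths and the edges of these cuts. If desired, the separator of the root can instead be any one prescribed vertical path starting at the BFS root.*

*Proof.* We maintain the invariant that a vertical path with both endpoints in a region lies in that region. We use the fundamental cycle lemma [9]: a planar graph with nonnegative vertex weights and a rooted spanning tree has two root paths whose removal leaves components of at most $2/3$ of the total weight.

Let $E_i$ be the set of edges of $H[R]$ between depths $i-1$ and $i$. Among any $h=\lfloor3|R|/w\rfloor+1$ consecutive integers, some $i$ has $|E_i|\le w$. Let $i^*$ be the largest $i$ for which $H[R_{\ge i}]$ has a component with more than $|R|/2$ vertices. Choose $i_1\in(i^*-h,i^*]$ and $i_2\in(i^*,i^*+h]$ with $|E_{i_1}|,|E_{i_2}|\le w$. Let $C$ be the component of $H[R_{\ge i_1}]$ with more than $|R|/2$ vertices.

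Give unit weight to the vertices of $C$. Contract each component of $H[C_{\ge i_2}]$ to one vertex, whose weight is its size. Call an uncontracted vertex of $C$ a *top* if its BFS parent exists and is outside $C$. By the invariant, the proper ancestors of the tops lie outside $C$. If there are any, they form a connected set, which we contract to a root of weight zero. The BFS edges, together with one edge attaching each contracted component as a leaf, form a spanning tree of this planar minor.

Apply the fundamental cycle lemma. Each of the two root paths consists of a vertical path in $C$ with fewer than $2h$ vertices, possibly followed by a contracted leaf. We take these vertical paths, removing from the second its overlap with the first. We also take the cut of $C$ and the cuts of the at most two leaves. Every child then has at most $2|R|/3$ vertices.

To check the invariant, consider a vertical path with both endpoints in one child. It lies in $R$. If it used a cut edge, that cut would separate its endpoints. If it met a deleted path, its upper endpoint would have been deleted too, because the deleted vertex set is closed under taking ancestors within $C$. So it lies in the child. The same reasoning applies to a prescribed path at the root. ∎

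Regions at the same level are disjoint, and every vertex lies on a separator path of some region. An edge leaving a region $R$ either belongs to a cut of a proper ancestor of $R$ or ends on a separator path of a proper ancestor of $R$.

Consider a cut of $R$, defined by $C$ and $i$. Its *portals* are the endpoints of its edges at depth $i-1$. Its two *side graphs* are $H-C$ and the subgraph of $H$ induced by all vertices of depth at least $i-1$.

**Observation 6.**

1. *In every component of either side graph, the portals lie on a common face.*
2. *Suppose that a path uses an edge of the cut, and let $y$ be the portal of the last such edge. The part of the path from $y$ up to and including the first subsequent vertex outside $R$, or to its end if there is none, lies in one of the side graphs.*

*Proof.* In each case the portals are adjacent to a connected set that was deleted: either $C$ or the set of vertices of depth less than $i-1$. If the latter set is empty, there is only one portal. For (2), after the last cut edge the path remains in $C$ or in $R\setminus C$ until it leaves $R$. A neighbor of $C$ has depth at least $i-1$. ∎

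## 3 The Oracle for One Separator

Let $H$ be a connected plane graph with positive integer lengths and $D\ge2$ sites on a face. Let $\mathcal G$ be a set of distance vectors of vertices of $H$, and let $\mathcal F$ be an *arbitrary* set of integer vectors on the sites. All entries are assumed to fit in a word. We call $(\mathcal F,\mathcal G)$ an *instance*. A query specifies $f\in\mathcal F$ and $g\in\mathcal G$, and asks for $\min_j f(j)+g(j)$. An instance with a single site is trivial.

Fix a balanced binary tree over $\{1,\dots,D\}$, and identify its nodes with windows. Let $\Lambda$ be the total number of distinct patterns that the vectors of $\mathcal F$ and $\mathcal G$ have on these windows.

**Proposition 7.** *For every integer $t\ge1$, one can construct in polynomial time a structure of size $O(|\mathcal F|+|\mathcal G|+D^{3/t}\Lambda)$ that answers queries in $O(2^t\log^2D)$ time.*

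**Storing the patterns.** Every distinct pattern is stored once, as pointers to its patterns on the two child windows and the offset between them. Every input vector stores its root pattern and its first entry. An entry of a pattern is retrieved in $O(\log D)$ time.

Consider a node $Z$, with its sites arranged cyclically, and let $p\in Z$. For real vectors $g,g'$ on $Z$, write $g\prec_p g'$ if
$$\bigl(g(p+1)-g(p),\ g(p+2)-g(p),\ \dots,\ g(p-1)-g(p)\bigr)$$
is lexicographically smaller than the corresponding sequence for $g'$. In other words, the first change of $g-g'$ after $p$ is downward. This is a total order on patterns.

Two stored patterns can be compared under $\prec_p$ in $O(\log D)$ time. Split the cyclic order starting at $p$ into $O(\log D)$ tree nodes, and compute the pointers and offsets of both patterns on them. Skip every node on which the pointers agree and the difference equals that at $p$. Then descend into the first remaining node, using the same rule.

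**A three-way test.** The *winner* of $f+g$ on $Z$ is its leftmost minimizer. The next lemma lets us discard one of any three prescribed intervals.

**Lemma 8.** *Let $f$ be an integer vector, and partition $Z$ into nonempty consecutive intervals $Z_0,Z_1,Z_2$, indexed modulo 3. There are pivots $p_i\in Z_i$ and a real vector $\eta$ on $Z$ with the following property. Let $g\in\mathcal G$, and let $p_i$ be the leftmost minimizer of $f+g$ among the pivots. If $g\prec_{p_i}\eta$, then the winner lies in $Z_i\cup Z_{i+1}$. Otherwise, it lies in $Z_{i-1}\cup Z_i$.*

*Proof.* Add $j/(D+1)$ to $f(j)$. Now $f+g$ has distinct entries for every $g\in\mathcal G$, and the winner is its unique minimizer.

We first turn $H$ into a triangulated disk. Inside the distinguished face, attach a pendant vertex to each site of $Z$, using edges of one common large length. Regard these pendant vertices as the sites; this adds a constant to the vectors of $\mathcal G$. Join consecutive sites to form a bounding cycle. In every inner face, add a vertex joined to all its corners. These last two kinds of edges are made long enough not to shorten any existing distance.

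For a vertex $z$, let $h(z)=\min_{j\in Z}f(j)+d(z,s_j)$. Choose a minimizing $j$, and color $z$ with the index of the interval containing $j$. Since the pendant edges are long, every site is its own minimizer. The boundary therefore consists of three monochromatic arcs.

Exactly one boundary edge has colors $\{0,1\}$. Hence an odd number of triangles have an odd number of such edges, and each of these triangles has all three colors (Sperner's argument). Let $z_0,z_1,z_2$ be the corners of one of them, and let $p_i\in Z_i$ be the minimizer chosen for $z_i$.

Insert a new vertex in this triangle, joined to each $z_i$ by an edge of length $L-h(z_i)$. Choose $L$ large enough that no distance is shortened. Let $\eta$ be the distance vector of the new vertex. Then
$$f+\eta\ge L\ \text{ on } Z,\qquad\text{with equality at } p_0,p_1,p_2 .$$

Fix $g$ and its best pivot $p_i$, and let $j^*$ be the winner. If $j^*=p_i$, both conclusions hold, so assume otherwise. Put $\Delta=g-\eta$ and $\theta=\Delta(p_i)$. The displayed relation gives
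$$\Delta(j^*)<\theta<\min\{\Delta(p_{i-1}),\Delta(p_{i+1})\}.$$
By Lemma 3, $\{\Delta\le\theta\}$ is a cyclic interval. It contains $p_i$ and $j^*$, but neither of the other pivots. So $j^*$ lies between $p_i$ and $p_{i+1}$, or between $p_{i-1}$ and $p_i$.

In the first case, $\Delta\le\theta$ all the way from $p_i$ to $j^*$, so the first change of $\Delta$ after $p_i$ is downward. In the second case, the cyclic interval $\{\Delta<\theta\}$ contains $j^*$ and no pivot. It therefore lies entirely between $p_{i-1}$ and $p_i$, and the first change after $p_i$ is upward. ∎

We cannot afford to store $\eta$, and we do not need to. For each $i$, let $\gamma_i$ be the $\prec_{p_i}$-largest pattern of $\mathcal G$ on $Z$ that precedes $\eta$, if there is one. For a pattern $g$ of $\mathcal G$, we have $g\prec_{p_i}\eta$ exactly when $\gamma_i$ exists and $g\preceq_{p_i}\gamma_i$.

A test thus consists of three pivots, the values of $f$ at them, and three pointers. It occupies $O(1)$ words and runs in $O(\log D)$ time.

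**The oracle.** Let $\kappa=\lceil(\log_2D)/t\rceil$ and $K=2^\kappa$. Consider an internal node $Z$ whose depth is a multiple of $\kappa$. Its descendants $\kappa$ levels below, together with any leaves reached earlier, partition it into at most $K$ *parts*.

For every pattern $f$ of $\mathcal F$ on $Z$, we store a ternary decision tree. Each node of this tree has a set of candidate parts, which at the root contains all of them. If there are $c\ge3$ candidates, we partition $Z$ into three intervals, each a union of parts containing at least $\lfloor c/3\rfloor$ candidates. We store the test of Lemma 8 for these intervals. Each of the three children discards the candidates in one interval.

Every step multiplies $c-2$ by at most $2/3$. The decision tree therefore has depth at most $\log_{3/2}K+1$ and size $O(K^3)$. Each of its leaves has at most two candidates.

**Query.** Given patterns $f$ and $g$ on $Z$, we follow the decision tree of $f$. By Lemma 8, the part containing the winner is never discarded. For each remaining part, we retrieve the patterns and offsets of $f$ and $g$ on it and recurse. We return the smaller result. On a single site, the offsets give the answer.

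*Proof of Proposition 7.* The patterns take $O(\Lambda)$ space, and the decision trees take $O(K^3\Lambda)=O(D^{3/t}\Lambda)$. The recursion has depth at most $t$ and branching at most two. Each call performs $O(\log D)$ tests. Every step of the construction, including the proof of Lemma 8, takes polynomial time. ∎

## 4 Counting the Patterns of Terminals

We now bound the number of patterns when the sites form a geodesic. The decomposition in this section is used only in the analysis.

**Proposition 9.** *Let $H$ be a connected simple unweighted plane graph with $n$ vertices and $k\ge1$ terminals. Suppose that the sites form a geodesic $Q=(s_1,\dots,s_D)$ along a face. For every partition of the sites into windows, the terminals have $O((\sqrt{nk}+D)\log^3n)$ patterns.*

Let $w=\lceil\sqrt{n/k}\rceil$. Take a BFS tree rooted at $s_1$ that contains $Q$, and apply Lemma 5 with $Q$ as the separator of the root. A region is *active* if it contains a terminal. There are at most $k$ active regions per level.

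The *skeleton* consists of the separator paths of the active regions. It contains all terminals and has $O(D+\sqrt{nk}\log n)$ vertices. We shall bound the number of patterns of all skeleton vertices.

Split every skeleton path into *blocks* of $w$ consecutive vertices, the last possibly shorter. There are $O(D/w+k\log n)$ blocks. For an active region $R$, let $b(R)$ be the number of blocks that belong to proper ancestors of $R$ and are adjacent to $R$.

The active regions of one level and the blocks of all earlier levels are pairwise disjoint connected sets. Contracting them shows that their adjacencies form a planar graph. Summing over the levels, we obtain
$$\sum_{R\text{ active}}w\cdot b(R)=O\bigl((D+\sqrt{nk}\log n)\log n\bigr).\tag{1}$$

Break ties between shortest paths by an infinitesimal perturbation, and let $P(v,j)$ be the resulting path from $v$ to $s_j$. For fixed $v$ these paths form a tree, and a suffix of a chosen path is a chosen path. The perturbation only selects paths. Distances and patterns remain unperturbed.

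We need two lemmas. The first concerns where the paths from one vertex leave a region. Let $R$ be an active region other than the root, and let $y\in R$. Consider the first vertex of $P(y,j)$ outside $R$. If it lies on a block of a proper ancestor of $R$, we call that block the *exit* of $(y,j)$. Otherwise the exit is undefined.

**Lemma 10.** *For fixed $R$ and $y$, there are at most $2b(R)$ windows on which the exit is everywhere defined but not constant.*

*Proof.* We show that there are no $j_1<j_2<j_3<j_4$ with exits $B,B',B,B'$, where $B\ne B'$. The lemma then follows, since a sequence over $b$ symbols without such an alternation has fewer than $2b$ runs.

Suppose that such indices exist, and let $e_a$ be the first edge of $P(y,j_a)$ leaving $R$. The sites reached through a given edge of the tree of $y$ form a cyclic interval. Hence $e_1\ne e_3$ and $e_2\ne e_4$, and all four edges are distinct.

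Contract the parts of the four paths preceding these edges to one vertex. What remains is four otherwise disjoint paths from this vertex to the face. So $e_1,e_2,e_3,e_4$ appear around the vertex in this cyclic order. The edges $e_1,e_3$ and a subpath of $B$ form a cycle separating the far endpoints of $e_2$ and $e_4$. But $B'$ joins these endpoints and is disjoint from the cycle, a contradiction. ∎

The second lemma shows that many vertices that reach the sites through one short geodesic create few new patterns.

**Lemma 11.** *Let $H'$ be a connected subgraph of $H$. Let $Y$ be a set of vertices on a face of $H'$, and let $B\subseteq H'$ be a geodesic of $H$ with at most $w$ vertices. For $y\in Y$, define*
$$\varphi_y(j)=\min_{x\in B}\ d_{H'}(y,x)+f_x(j).$$
*The vectors $\varphi_y$ have $O(w\log n)$ patterns that are not patterns of vertices of $B$.*

*Proof.* Build a balanced binary tree of subpaths of $B$. For a node $Z$ and weights $\pi$ on $Z$, define
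$$\varphi_{Z,\pi}(z)=\min_{x\in Z}\ \pi(x)+d_H(x,z)\qquad(z\in V(H)).$$
We consider only the weights $\pi=d_{H'}(y,\cdot)$ with $y\in Y$, up to additive constants.

Apply Lemma 4(1) in $H'$, with $Y$ as the sites. As $y$ moves around the face, the weight difference across each edge of $Z$ changes at most four times. So $Z$ has $O(|Z|)$ weight vectors, and there are $O(w\log n)$ pairs $(Z,\pi)$ overall.

Fix such a pair, let $Z_1,Z_2$ be the children of $Z$, and write $\varphi_a=\varphi_{Z_a,\pi}$. We claim that both $V_1=\{z:\varphi_1(z)\le\varphi_2(z)\}$ and its complement $V_2$ are connected.

For $z\in V_a$, follow a shortest path to a vertex of $Z_a$ attaining $\varphi_a(z)$. In each step, $\varphi_a$ drops by one and the other function drops by at most one. Thus the path stays in $V_a$. Next, move along $Z_a$ away from the other child. Since $B$ is a geodesic, the other function increases by exactly one per step, while $\varphi_a$ increases by at most one. Thus $V_a\cap Z_a$ is a subpath. This proves the claim.

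The sites in $V_1$ therefore form a cyclic interval. On all but two windows, $\varphi_{Z,\pi}=\min\{\varphi_1,\varphi_2\}$ has the pattern of $\varphi_1$ or of $\varphi_2$. Descending from the root, every pattern of $\varphi_y$ is either one of these $O(w\log n)$ exceptions or the pattern of a leaf, which is a vertex of $B$. ∎

*Proof of Proposition 9.* We *mark* a set of patterns so that every unmarked pattern of a vertex on a separator path of an active region $R_0$ also belongs to a vertex on a separator path of a proper ancestor of $R_0$. By induction on the level, all patterns of the skeleton are then marked.

For each skeleton path, mark the patterns of its vertices that are not patterns of its first vertex. By Lemma 4(2), this marks $O(D+\sqrt{nk}\log n)$ patterns. Also mark the at most $D$ patterns of $s_1$. It remains to handle the first vertex $u$ of each separator path of each active non-root region $R_0$.

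Let $E$ be the set of cut edges of the proper ancestors of $R_0$, so $|E|=O(w\log n)$. For $e\in E$, the indices $j$ with $e\in P(u,j)$ form a cyclic interval. Mark the pattern of $u$ on every window where some $e\in E$ is used by some, but not all, of the paths. Over all $O(k\log n)$ choices of $u$, this marks $O(kw\log^2n)$ patterns.

Let $W$ be any other window. All paths $P(u,j)$ with $j\in W$ use the same edges of $E$. We choose a region $R$, a vertex $y\in R$, and a subgraph $H^*$ as follows.

- If the paths use no edge of $E$, take $R=R_0$, $y=u$, and $H^*=H$.
- Otherwise, they share a prefix that ends with their last edge of $E$. Let $R$ be the region with a cut containing that edge, and let $y$ be the portal of the edge. Let $H^*$ be the side graph given by Observation 6(2), which depends only on the direction in which the edge is traversed.

In both cases, $u$ and $y$ have the same pattern on $W$. The region $R$ is not the root, since the root has no cuts, and so $R$ contains no site. For $j\in W$, the path $P(y,j)$ therefore leaves $R$. It uses no cut edge of a proper ancestor of $R$, so its exit is defined. Its part up to and including the first vertex outside $R$ lies in $H^*$.

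A given region $R$ has only $O(w)$ possible vertices $y$, namely its portals and the first vertices of its paths. Mark their patterns on the windows of Lemma 10. This marks $O(w\cdot b(R))$ patterns.

If $W$ is not such a window, the exit is one block $B$ throughout $W$. Since $B$ is vertical and disjoint from $R$, its intersection with $H^*$ is a subpath. For every $j\in W$,
$$f_y(j)=\min_{x\in B\cap H^*}\ d_{H^*}(y,x)+f_x(j).$$
Indeed, every term is the length of a walk from $y$ to $s_j$, and $P(y,j)$ attains the minimum.

We apply Lemma 11 to the component of $H^*$ containing $B\cap H^*$. As $Y$ we take the portals of the cut in that component, which lie on a face by Observation 6(1), or the single vertex $u$ in the first case. We mark the exceptional patterns. If the pattern of $u$ on $W$ is still unmarked, it belongs to a vertex of $B$, as required.

Each region $R$ needs $O(b(R))$ applications of Lemma 11, which mark $O(w\cdot b(R)\log n)$ patterns. By (1), the total number of marked patterns is $O((\sqrt{nk}+D)\log^3n)$. ∎

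## 5 The Subset Distance Oracle

We now prove Theorem 1. Components can be handled separately, so assume that $G$ is connected and simple. Apply Lemma 5 to $G$ with $w=\lceil\sqrt{N/k}\rceil$. For every region $R$ with $k_R\ge1$ terminals, we store the structure of Proposition 7 for the following instances.

1. **Cut instances.** For each cut of $R$, each of its side graphs, and each component $G'$ of that graph containing a portal, the sites are the portals in $G'$. The set $\mathcal F$ consists of the vectors $d_G(u,\cdot)$ for the terminals $u\in R$. The set $\mathcal G$ consists of the vectors $d_{G'}(v,\cdot)$ for the terminals $v\in R\cap G'$. This is an instance by Observation 6(1).

2. **Path instances.** For each separator path $Q$ of $R$, make an incision in $G[R]$ along $Q$, duplicating its edges and internal vertices. This gives a connected plane graph $H$ with two copies $Q^1,Q^2$ of $Q$ on a new face. If $Q$ has at most two vertices, it already lies on a face, and we take $H=G[R]$ and $Q^1=Q^2=Q$. A duplicated terminal is represented by either copy. Let $f^a_u$ be the vector of distances in $H$ from $u$ to $Q^a$. For all $a,b\in\{1,2\}$, we store the instance with $\mathcal F=\{f^a_u\}$ and $\mathcal G=\{f^b_v\}$, where $u$ and $v$ range over the terminals in $R$.

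For each region containing it, a terminal also stores pointers to its vectors in these instances.

**Lemma 12.** *The oracle occupies $\tilde O(N^{3/t}\sqrt{Nk})$ space.*

*Proof.* The cut instances of $R$ have $O(w)$ sites altogether, and hence $O(k_Rw)$ patterns and pointers.

In a path instance, $Q^a$ is a geodesic of $H$, because walks in $H$ project to walks of equal length in $G$. Apply Proposition 9 to every level of the binary tree over the sites. This gives $\Lambda=\tilde O(\sqrt{|R|k_R}+|R|/w)$.

Regions at one level are disjoint. By the Cauchy–Schwarz inequality, they contribute $\tilde O(kw+\sqrt{Nk}+N/w)=\tilde O(\sqrt{Nk})$ patterns. There are $O(\log N)$ levels, and Proposition 7 completes the proof. ∎

**Query.** Given terminals $u$ and $v$, we visit the $O(\log N)$ regions containing both. In each, we query all path instances, and the at most six cut instances whose component contains $v$. We return the smallest answer.

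**Lemma 13.** *The query returns $d_G(u,v)$ in $O(2^t\log^3N)$ time.*

*Proof.* The time bound follows from Proposition 7. Every answer is the length of a $u$-to-$v$ walk in $G$, so it suffices to exhibit one that equals the distance. Let $P$ be a shortest $u$-to-$v$ path, and let $R$ be the lowest region containing all of it. Then $P$ uses a cut edge of $R$ or meets a separator path $Q$ of $R$.

In the first case, let $y$ be the portal of the last edge of that cut on $P$. By Observation 6(2), the part of $P$ from $y$ to $v$ lies in a component of a side graph. The corresponding cut instance attains the length of $P$ at $y$.

In the second case, $Q$ is a geodesic, so we may assume that $P$ follows $Q$ between its first and last vertices on $Q$. Split $P$ at the last one. The prefix lifts to a path in $H$ from $u$ to a copy of this vertex on some $Q^a$. The reversed suffix lifts to a path from $v$ to a copy on some $Q^b$. The instance $(a,b)$ attains the length of $P$. ∎

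All steps of the construction take polynomial time, so Theorem 1 follows.

## 6 Alignment Oracles with $o(N)$ Space

In this section we prove Theorem 2. It suffices to handle LCS. If $X^\#$ denotes $X$ with a fixed new letter inserted before every letter, then the edit distance of $X$ and $Y$ is $|X|+|Y|-\mathrm{LCS}(X^\#,Y^\#)$ [14].

**The alignment graph.** The vertices are the pairs $(x,y)$ with $0\le x\le m$ and $0\le y\le n$. There are unit-length edges from $(x,y)$ to $(x+1,y)$ and $(x,y+1)$, and also to $(x+1,y+1)$ if $S[x]=T[y]$. A path is *monotone* if it follows these directions. For $u=(i,a)$ and $v=(j,b)$ with $i\le j$ and $a\le b$, a shortest monotone path has length
$$(j-i)+(b-a)-\mathrm{LCS}(S[i..j),T[a..b)).\tag{2}$$

We regard the graph as undirected, which does not change this distance. To see this, let $\phi(x,y)$ be the value of (2) with $j=\max\{x,i\}$ and $b=\max\{y,a\}$. Appending a letter to one string raises the LCS length by zero or one. Appending the same letter to both raises it by exactly one. Hence $\phi$ changes by at most one across every edge. As $\phi(u)=0$, every $u$-to-$v$ walk has length at least $\phi(v)$.

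**The oracle.** Let $\ell=\lceil\sqrt r\rceil$. Mark every row and column whose index is a multiple of $\ell$, as well as the last row and column. The marked lines contain $O(N/\ell+m+n)$ vertices and divide the grid into *cells* of side at most $\ell$.

Recursively split the grid along a middle marked row or column, until the pieces are single cells. The two halves of a piece share the splitting line. The recursion has depth $O(\log N)$.

For each split we store one instance, whose sites are the vertices of the splitting line. The set $\mathcal F$ consists of the distance vectors of the marked vertices of the upper or left half, measured within that half. The set $\mathcal G$ is defined in the same way for the other half. We also store the two strings.

The marked vertices of a half form a connected set that includes the sites. By Lemma 4(2), if a piece has $\mu$ marked vertices, then its instance has $\Lambda=O(\mu\log N)$. Every vertex belongs to at most four pieces per level. Proposition 7 therefore gives total space $\tilde O(N^{3/t}(N/\sqrt r+m+n))$.

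**Query.** Given $u$ and $v$ as above, we descend the recursion as long as one half contains both. A monotone path between them stays in the current piece. If we reach a cell, we compute the answer by dynamic programming in $O(r)$ time.

Otherwise, a splitting line separates $u$ from $v$. Choose cells $C_u\ni u$ and $C_v\ni v$ in the respective halves. By dynamic programming, compute the monotone distances $d(u,x)$ for the boundary vertices $x$ of $C_u$, and $d(y,v)$ for the boundary vertices $y$ of $C_v$. Unreachable pairs have infinite distance. Writing $f_x\in\mathcal F$ and $g_y\in\mathcal G$ for the stored vectors, we return
$$\min_{x,y}\Bigl(d(u,x)+\min_p\bigl(f_x(p)+g_y(p)\bigr)+d(y,v)\Bigr).$$

Every finite term is the length of a $u$-to-$v$ walk. A shortest monotone path is accounted for by taking $x$ and $y$ to be its first and last marked vertices, and $p$ to be its first vertex on the splitting line. The result is therefore (2), from which we recover the LCS length.

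There are $O(\ell^2)=O(r)$ pairs $(x,y)$, and each takes $O(2^t\log^2N)$ time. This proves Theorem 2. ∎
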